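\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bi}{\mathfrak{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\title{Push-forward of smooth measures and types of map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud, Avni, and Carmeli gave an algebro-geometric condition on a map of smooth $p$-adic varieties under which the push-forwards of smooth measures have stalks of bounded dimension. We give a short proof of their theorem. We bound the dimension of a stalk by the number of analytic types that the map has along the fiber, and we count these types using jets. No stratification theory is needed.
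\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
Fix a finite extension $F$ of $\mathbb{Q}_p$ and a morphism $\phi\colon X\to Y$ of smooth $F$-varieties. For an $F$-analytic manifold $U$, write $\cM(U)$ for the space of compactly supported complex measures on $U$ that are \emph{smooth}, i.e., have locally constant density in every chart. The \emph{stalk} $\phi_*\cM(X(F))_y$ at $y\in Y(F)$ is the space of germs at $y$ of the measures $\phi_*\mu$, for $\mu\in\cM(X(F))$.

\begin{defn}[Quasi-transitive morphism, \cite{AAC}]
Let $D\phi\colon\cT_X\to\phi^*\cT_Y$ be the differential, and let
\[
\Pi\colon \Bi_\phi:=\Spec_X(\Sym(\im D\phi))\to X
\]
be the projection. The morphism $\phi$ is \emph{quasi-transitive} if
\[
\dim_{(x,v)}(\phi\circ\Pi)^{-1}(\phi(x))\le\dim_xX\qquad\text{for all }(x,v)\in\Bi_\phi.
\]
\end{defn}

We give a new proof of the main theorem of \cite{AAC}, in the uniform version stated in \cite[\S5]{AAC}.

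\begin{introtheorem}\label{thm:A}
If $\phi$ is quasi-transitive, then there is an integer $N$ such that $\dim\phi_*\cM(X(F))_y\le N$ for all $y\in Y(F)$.
\end{introtheorem}

The proof is organized around the following notion.

\begin{defn}[Type]
Two points $x,x'\in X(F)$ have the same \emph{type} if there is a germ of an $F$-analytic isomorphism $h\colon(X(F),x)\to(X(F),x')$ with $\phi\circ h=\phi$. Let $\tau(y)$ be the number of types of points in $\phi^{-1}(y)(F)$.
\end{defn}

After passing to affine charts (see \S\ref{ssec:red}), Theorem~\ref{thm:A} follows by combining two statements about a quasi-transitive $\phi$.

\begin{introtheorem}\label{thm:B}
The function $\tau$ is bounded on $Y(F)$.
\end{introtheorem}

\begin{introtheorem}\label{thm:C}
For every $y\in Y(F)$, we have $\dim\phi_*\cM(X(F))_y\le\tau(y)$.
\end{introtheorem}

\subsection{Background and Motivation}
Theorem~\ref{thm:A} generalizes the finite dimensionality in the theory of Shalika germs \cite{Sha}. The argument of \cite{AAC} constructs a functorial stratification, compares it with a complex analytic one, and deduces that $\phi$ has a strong Thom stratification. It then algebraizes formal flows, descends quasi-transitivity along submersions, and concludes by a double induction over Nisnevich covers. We keep two ideas from it: flowing from a transversal slice, and using Artin approximation. We need none of the constructions just listed, and we quote no result of \cite{AAC}.

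We rely on two classical theorems, both stated in \S\ref{sec:types}: Artin's approximation theorem in its strong form, and the Borel--Serre finiteness theorem. Some arithmetic input like the latter is unavoidable, since for $\phi(s,t)=st^2$ Theorem~\ref{thm:A} implies that $F^\times/F^{\times2}$ is finite (Example~\ref{ex}). The same example shows that the covering statement in \cite[\S4]{AAC} needs to be modified (Remark~\ref{rem:Nis}).

Several of our steps adapt known ideas. The dimension condition in Lemma~\ref{lem:dim} is a relative form of Saito's holonomicity \cite[\S3]{Sai}. Product decompositions along loci of constant singularity type go back to Ephraim \cite{Eph} and Hauser--M\"uller \cite{HM}. Proposition~\ref{prop:jets} is the analogue for maps of an argument of Chiu and Hauser \cite[\S1]{CH}. Kerner \cite{Ker} showed that a single equivalence class of map germs splits into finitely many classes over a real or $p$-adic ground field. Finally, the proof of Theorem~\ref{thm:C} is modeled on the orbit-by-orbit analysis of invariant distributions in \cite{BZ}.

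\subsection{Outline of the Proofs}
The \emph{rank} of a point is the dimension of the space of values, at this point, of the vector fields annihilated by $D\phi$. Quasi-transitivity implies that the points of rank at most $r$ in a fiber form a variety $S_r$ of dimension at most $r$. Near a point of rank $r$, the $p$-adic flows of these fields give a chart $B\times D$ in which $\phi$ does not depend on the first factor and $S_r$ is $B\times\{0\}$ (Proposition~\ref{prop:box}). Both theorems are read off from this chart.

\subsubsection{Theorem~\ref{thm:B}}
By Artin's theorem, the type of a point is determined by a jet of $\phi$ of fixed order, up to the action of $G(F)$ for a linear algebraic group $G$. The chart shows that each $G$-orbit that occurs occupies a dense part of an irreducible component of some $S_r$. So boundedly many $G$-orbits occur, and the Borel--Serre theorem passes from $G$-orbits to $G(F)$-orbits.

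\subsubsection{Theorem~\ref{thm:C}}
We filter the stalk using the sets $S_r$. Averaging over $B$ shows that each type contributes at most a line to the associated graded space.

\section{Local structure of quasi-transitive morphisms}

In this section we reduce to an affine situation and construct the charts described above. For $F$-analytic manifolds and the inverse function theorem, see \cite{SerL}.

\subsection{Reduction to the Affine Case}\label{ssec:red}
Cover $X$ by finitely many connected affine open sets $X_i$, each of which has an \'etale map to an affine space and is mapped by $\phi$ into an affine open subset of $Y$. Then $\cM(X(F))=\sum_i\cM(X_i(F))$, and each $\phi|_{X_i}$ is quasi-transitive if $\phi$ is. So it suffices to prove Theorem~\ref{thm:A} for each $\phi|_{X_i}$. Composing with an open or closed embedding of the target changes neither the sheaf $\im D\phi\cong\cT_X/\ker D\phi$ nor the non-zero stalks.

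Hence, in Theorems~\ref{thm:B} and~\ref{thm:C} and until the end of \S\ref{sec:meas}, we assume:
\begin{itemize}
\item $X$ is a smooth closed subvariety of $\A^\ell$ with an \'etale map $e\colon X\to\A^n$;
\item $Y=\A^m$, and $\phi$ is quasi-transitive.
\end{itemize}

\subsection{The Rank}
Call a vector field \emph{vertical} if it is annihilated by $D\phi$.

\begin{defn}[Rank]
For a scheme-theoretic point $x\in X$ with residue field $\kappa(x)$, let $V_x\subseteq\cT_X\otimes\kappa(x)$ be the span of the values at $x$ of the algebraic vertical fields. The \emph{rank} of $x$ is $\dim V_x$. Let $X_r$ be the set of points of rank at most $r$. For $y\in Y(F)$, put $S_r(y):=X_r\cap\phi^{-1}(y)$.
\end{defn}

The set $X_r$ is closed, being defined by the vanishing of minors. We have
\[
\emptyset=S_{-1}(y)\subseteq S_0(y)\subseteq\dots\subseteq S_n(y)=\phi^{-1}(y).
\]
We write $S_r$ when $y$ is clear from the context.

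\begin{lem}\label{lem:dim}
For $0\le r\le n$ and $y\in Y(F)$, we have $\dim S_r(y)\le r$.
\end{lem}

\begin{proof}
We have $(\im D\phi)\otimes\kappa(x)=(\cT_X\otimes\kappa(x))/V_x$. So the fiber of $\Pi$ over any point of $S_r$ is an affine space of dimension at least $n-r$. If $S_r\neq\emptyset$, then
\[
\dim S_r+n-r\le\dim\Pi^{-1}(S_r)\le\dim(\phi\circ\Pi)^{-1}(y)\le n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:inv}
Points of the same type have the same rank. In particular, $S_r(F)$ is a union of types.
\end{lem}

\begin{proof}
Let $x\in X(F)$. Since $\widehat\cO_{X,x}$ is flat over $\cO_{X,x}$, every formal vertical field at $x$ is an $\widehat\cO_{X,x}$-linear combination of algebraic ones. Thus $V_x$ is also the space of values at $x$ of the germs of analytic vertical fields. This description is invariant under analytic isomorphisms that preserve $\phi$.
\end{proof}

\subsection{Product Charts}
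An analytic vector field $\xi$ near $x\in X(F)$ has a local flow $(s,z)\mapsto\exp(s\xi)z$, analytic near $(0,x)$, such that
\[
f(\exp(s\xi)z)=\sum_{i\ge0}\frac{s^i}{i!}(\xi^if)(z)
\]
for every analytic germ $f$ at $x$. Indeed, $\xi$ is a bounded operator on the power series that converge on a small polydisc, and $|i!|\ge|p|^i$, so the series converges for small $s$. The formula shows that the flow of a vertical field preserves $\phi$.

\begin{prop}[Product chart]\label{prop:box}
Let $x\in X(F)$ have rank $r$, and let $y=\phi(x)$. There are compact open subgroups $B\subseteq F^r$ and $D\subseteq F^{n-r}$, and an analytic isomorphism $u$ from $B\times D$ onto an open set $U_x\subseteq X(F)$, with $u(0,0)=x$, such that:
\begin{enumerate}
\item $\phi(u(b,d))$ does not depend on $b$.
\item $U_x\cap S_r(F)=u(B\times\{0\})$, and all points of this set have the type of $x$.
\end{enumerate}
\end{prop}

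\begin{proof}
We first choose a slice. Let $L$ be the $F$-space of polynomials of degree at most $1$ on $\A^\ell$ that vanish at $x$. Choose $f_1,\dots,f_r\in L$ successively, so that:
\begin{itemize}
\item the restrictions of $df_1,\dots,df_i$ to $V_x$ are linearly independent;
\item $f_i$ does not vanish identically on any positive-dimensional irreducible component of $S_r\cap\{f_1=\dots=f_{i-1}=0\}$.
\end{itemize}
At each step these conditions exclude finitely many proper subspaces of $L$, so the choice is possible. Put $Z:=X\cap\{f_1=\dots=f_r=0\}$. Then $Z$ is smooth at $x$, we have $T_xX=V_x\oplus T_xZ$, and $Z\cap S_r$ is finite by Lemma~\ref{lem:dim}. Take an analytic chart $z\colon D\to Z(F)$ with $z(0)=x$, so small that its image meets $S_r$ only at $x$.

Let $\xi_1,\dots,\xi_r$ be vertical fields whose values at $x$ form a basis of $V_x$, and set
\[
u(b,d):=\exp(b_1\xi_1)\cdots\exp(b_r\xi_r)\,z(d).
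\]
The differential of $u$ at the origin is invertible. So $u$ is an isomorphism onto an open set, once $B$ and $D$ are small enough. The flows preserve $\phi$, which gives (1).

By (1), the translations of $B$ preserve $\phi\circ u$. Hence $u(b,d)$ has the same type as $u(0,d)=z(d)$. By Lemma~\ref{lem:inv}, it lies in $S_r$ if and only if $z(d)$ does, that is, if and only if $d=0$. This gives (2).
\end{proof}

\section{Finiteness of the number of types}\label{sec:types}

In this section we prove Theorem~\ref{thm:B}. We first describe types as rational orbits of an algebraic group, and then count the orbits.

\subsection{Types and Jets}
Let $t=(t_1,\dots,t_n)$. We use the following case of \cite[Theorem 6.1]{Art}.

\begin{thm}[Strong Artin approximation]\label{thm:artin}
Let $P$ be a finite system of polynomials over $F$ in $q$ variables. There is an integer $k\ge2$ with the following property. If $\bar v\in F[[t]]^q$ satisfies $P(\bar v)\equiv0\bmod(t)^k$, then there is a $q$-tuple $v$ of algebraic power series with $P(v)=0$ and $v\equiv\bar v\bmod(t)^2$.
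\end{thm}

Here, an algebraic power series is the Taylor series of a regular function on an \'etale neighborhood of $0\in\A^n$. It converges near $0$ by the inverse function theorem.

Let $g=0$ be equations for $X$ in $\A^\ell$, and extend $\phi$ to a polynomial map on $\A^\ell$. Fix the integer $k$ that Theorem~\ref{thm:artin} provides for the equations of $X\times_YX$:
\begin{equation}\label{eq:sys}
g(v)=0,\qquad g(v')=0,\qquad\phi(v)=\phi(v').
\end{equation}

\begin{defn}[Jet map]
Let $A:=F[t]/(t)^k$. The linear algebraic group $G:=\Aut(A)$ acts on the affine space $J:=A^m$. Let $\partial_1,\dots,\partial_n$ be the lifts along $e$ of the coordinate vector fields of $\A^n$. Define a morphism $j\colon X\to J$ by
\[
j(x):=\sum_{|\alpha|<k}(\partial^\alpha\phi)(x)\,\frac{t^\alpha}{\alpha!}.
\]
\end{defn}

For $x\in X(F)$, let $u_x\colon(F^n,0)\to(X(F),x)$ be the local inverse of $e-e(x)$. Then $j(x)$ is the class of $\phi\circ u_x$ modulo $(t)^k$. The elements of $G(F)$ are the substitutions $t\mapsto\gamma(t)$, where $\gamma(0)=0$ and $\gamma$ has invertible linear part.

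\begin{prop}\label{prop:jets}
Two points $x,x'\in X(F)$ have the same type if and only if $j(x)$ and $j(x')$ lie in the same $G(F)$-orbit.
\end{prop}

\begin{proof}
If $h\colon(X(F),x)\to(X(F),x')$ is an isomorphism preserving $\phi$, then the substitution $u_{x'}^{-1}\circ h\circ u_x$ takes $j(x')$ to $j(x)$.

Conversely, suppose that a polynomial substitution $\gamma$ as above takes $j(x)$ to $j(x')$. Then the pair $(u_x\circ\gamma,\,u_{x'})$ solves \eqref{eq:sys} modulo $(t)^k$. By the choice of $k$, it agrees modulo $(t)^2$ with a convergent exact solution $(v,v')$. The germs $v,v'\colon(F^n,0)\to X(F)$ have the same values and differentials at $0$ as $u_x\circ\gamma$ and $u_{x'}$. So they are charts at $x$ and $x'$, and $h:=v'\circ v^{-1}$ satisfies $\phi\circ h=\phi$.
\end{proof}

\subsection{Rational Orbits}
For $w\in J(F)$, we write $G\cdot w$ for its orbit as an algebraic variety. It is a locally closed $F$-subvariety of $J$, and two such orbits are equal or disjoint. The next theorem is due to Borel and Serre \cite{BS}; for this formulation, see \cite[Chapter III, \S4.4, Theorem 5]{SerG}.

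\begin{thm}[Borel--Serre]\label{thm:BS}
Let $K$ be a field of characteristic $0$ with finitely many extensions of each degree, up to isomorphism. If $\Omega$ is a homogeneous space of a linear algebraic group $H$ over $K$, then $H(K)$ has finitely many orbits on $\Omega(K)$.
\end{thm}

The field $F$ satisfies this hypothesis \cite[Chapter III, \S4.2]{SerG}. A standard ultrapower argument makes the conclusion uniform.

\begin{cor}\label{cor:BS}
There is an integer $c$ such that, for every $w\in J(F)$, the set $(G\cdot w)(F)$ consists of at most $c$ orbits of $G(F)$.
\end{cor}

\begin{proof}
Let $K$ be the ultrapower of $F$ along a non-principal ultrafilter on $\mathbb{N}$. For every $d$, there is a finite extension $E/F$ over which all polynomials of degree $d$ over $F$ split. By \L o\'s's theorem, all polynomials of degree $d$ over $K$ split over the ultrapower $E\otimes_FK$ of $E$. So $K$ satisfies the hypothesis of Theorem~\ref{thm:BS}.

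Suppose that there is no such $c$. Then, for every $i$, there are $w_{i,1},\dots,w_{i,i}\in J(F)$ that lie in one $G$-orbit and in distinct $G(F)$-orbits. Let $w_a\in J(K)$ be the class of the sequence $(w_{i,a})_{i\ge a}$. For a pair of points, lying in one $G$-orbit is a constructible condition by Chevalley's theorem, and being conjugate under a rational point of $G$ is an existential condition. By \L o\'s's theorem, $w_1,w_2,\dots$ lie in one $G_K$-orbit and in distinct $G(K)$-orbits. This contradicts Theorem~\ref{thm:BS}.
\end{proof}

\subsection{Counting the Types}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The number of irreducible components of a fiber of $X_r\to Y$ is bounded \cite[9.7.9]{EGA}. So there is an integer $C$ such that, for every $y\in Y(F)$, the varieties $S_0(y),\dots,S_n(y)$ have at most $C$ irreducible components in total.

Fix $y$. Let $x\in\phi^{-1}(y)(F)$ have rank $r$, and consider the locally closed subvariety
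\[
T:=S_r\cap j^{-1}(G\cdot j(x)).
\]
By Propositions~\ref{prop:box}(2) and~\ref{prop:jets}, $T(F)$ contains the $r$-dimensional submanifold $u(B\times\{0\})$. The Zariski closure of this submanifold is smooth at some point of the submanifold, and comparing tangent spaces there gives $\dim T\ge r$. Since $\dim S_r\le r$, it follows that $T$ contains the generic point of an irreducible component of $S_r$.

Thus every $G$-orbit that meets $j(\phi^{-1}(y)(F))$ contains the image under $j$ of one of at most $C$ generic points. Distinct orbits are disjoint, so there are at most $C$ such orbits. Proposition~\ref{prop:jets} and Corollary~\ref{cor:BS} now give $\tau(y)\le cC$.
\end{proof}

\section{Germs of direct images}\label{sec:meas}

In this section we prove Theorem~\ref{thm:C} and deduce the main theorem. For an open set $U\subseteq X(F)$, we regard $\cM(U)$ as a subspace of $\cM(X(F))$.

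\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $W_r$ be the space of germs at $y$ of the measures $\phi_*\mu$ with $\mu\in\cM(X(F)\smallsetminus S_r(F))$. Then
\[
\phi_*\cM(X(F))_y=W_{-1}\supseteq W_0\supseteq\dots\supseteq W_n=0.
\]
The last equality holds because a compact set disjoint from the fiber has compact image that misses $y$. It suffices to bound $\dim W_{r-1}/W_r$ by the number of types of rank $r$ in the fiber.

Let $x\in\phi^{-1}(y)(F)$ have rank $r$, and identify $U_x$ with $B\times D$ by Proposition~\ref{prop:box}. All points of $U_x\cap S_r(F)$ have rank $r$, so $U_x$ does not meet $S_{r-1}$. We can therefore define $L_x$ to be the image of $\cM(U_x)$ in $W_{r-1}/W_r$.

\smallskip\noindent\emph{Step 1: $L_x$ is spanned by the image of any non-negative $\mu\in\cM(U_x)$ whose support contains $x$.}
For $\nu\in\cM(U_x)$, let $\bar\nu\in\cM(D)$ be its push-forward to $D$, and let $\delta(\nu)$ be the density of $\bar\nu$ at $0$ with respect to a fixed Haar measure. Let $\lambda$ be the Haar probability measure on $B$. Since $\phi$ factors through $D$, we have
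\[
\phi_*\nu=\phi_*(\lambda\otimes\bar\nu).
\]
If $\delta(\nu)=0$, then $\bar\nu$ vanishes near $0$. In that case the support of $\lambda\otimes\bar\nu$ is disjoint from $B\times\{0\}=U_x\cap S_r(F)$, so the germ of $\phi_*\nu$ lies in $W_r$. Hence the map $\cM(U_x)\to L_x$ factors through the linear functional $\delta$. The claim follows, as $\delta(\mu)>0$.

\smallskip\noindent\emph{Step 2: $L_x$ depends only on the type of $x$.}
Let $h\colon(X(F),x)\to(X(F),x')$ be an isomorphism preserving $\phi$. Choose $\mu$ as in Step~1, with support so small that $h_*\mu$ is defined and lies in $\cM(U_{x'})$. Then $h_*\mu$ is non-negative, its support contains $x'$, and $\phi_*h_*\mu=\phi_*\mu$. By Step~1, $L_x=L_{x'}$.

\smallskip\noindent\emph{Step 3: the spaces $L_x$ span $W_{r-1}/W_r$.}
The sets $U_x$, together with $X(F)\smallsetminus S_r(F)$, form an open cover of $X(F)\smallsetminus S_{r-1}(F)$. Every smooth compactly supported measure on the latter is a finite sum of smooth measures, each compactly supported in one member of the cover. Those supported in $X(F)\smallsetminus S_r(F)$ contribute to $W_r$.

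\smallskip
The three steps give the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \S\ref{ssec:red}, we may assume that we are in the affine situation. Theorems~\ref{thm:B} and~\ref{thm:C} then give $\dim\phi_*\cM(X(F))_y\le\tau(y)\le cC$ for all $y\in Y(F)$.
\end{proof}

\section{Examples}

The following example shows that the bound in Theorem~\ref{thm:C} can be attained, and that it depends on the arithmetic of $F$. This section is not used in the proofs.

\begin{example}\label{ex}
Let $X=\mathbb{G}_m\times\A^1$ and $\phi(s,t)=st^2$. The vertical fields are generated by the nowhere vanishing field $2s\partial_s-t\partial_t$. So $\Bi_\phi$ is a line bundle over $X$. The fibers of $\phi$ are curves, so $\phi$ is quasi-transitive.

The maps $(s,t)\mapsto(a^2s,t/a)$, for $a\in F^\times$, preserve $\phi$. Hence $\tau(0)\le|F^\times/F^{\times2}|$. On the other hand, a positive smooth measure on a small neighborhood of $(s,0)$ pushes forward to a measure that is carried by $sF^{\times2}$ and has a non-zero germ at $0$. Different square classes give linearly independent germs. Therefore
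\[
\dim\phi_*\cM(X(F))_0=\tau(0)=|F^\times/F^{\times2}|.
\]
\end{example}

\begin{rem}\label{rem:Nis}
In Example~\ref{ex}, the curve $S=\{t=0\}$ and its complement form a strong Thom stratification in the sense of \cite{AAC}. The structure theorem of \cite[\S4]{AAC} asserts that, on a Nisnevich cover of a neighborhood of $S$, the map $\phi$ factors as $\tilde\phi\circ\pi$, with $\pi$ a submersion onto a variety $Z$ of dimension less than $2$. This fails at the generic point of $S$.

Indeed, such a cover has a point $\eta$ over this generic point with completed local ring $F(s)[[t]]$. Near $\pi(\eta)$, the variety $Z$ is a smooth curve on which $\tilde\phi$ is non-constant. So $\pi(\eta)$ is a closed point. Its residue field embeds in $F(s)$, and hence equals $F$. A uniformizer at $\pi(\eta)$ pulls back to $at+\cdots$, with $a\in F(s)^\times$. Comparing leading terms in $\tilde\phi\circ\pi=st^2$ gives $s\in F^\times a^2$, which is impossible.

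The step affected is the passage from neighborhoods of individual points to a finite cover. In the proof above, Corollary~\ref{cor:BS} supplies the required finiteness.
\end{rem}

\end{document}
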